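\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thrm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\renewcommand{\refname}{Bibliography}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CP}{\mathbb{C}\mathbf{P}}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ab}{\operatorname{ab}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A plane curve complement with nilpotent fundamental group]{A plane curve complement with $m$-step nilpotent fundamental group}
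\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Polevoy and Rogov that the fundamental group of a smooth affine surface can be virtually nilpotent of rational class $3$. Our surface is the complement of a curve in $\CC^2$. Its fundamental group is torsion-free nilpotent, and the class can be any prescribed integer $m\ge 2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Campana \cite{Campana95} found non-abelian $2$-step nilpotent K\"ahler groups and asked whether a higher nilpotency class can occur. Aguilar and Campana \cite{AC} extended the question to quasi-projective varieties. Up to finite index, the class is known to be at most $2$ for special varieties \cite{CDHP}, for aspherical varieties \cite{Rogcd}, and for smooth varieties whose group has Hirsch length at most $7$ \cite{Shim25}.

Polevoy and Rogov \cite[Theorem A]{PR} recently showed that this bound fails in general. They produced a smooth affine surface with virtually nilpotent fundamental group, all of whose finite index subgroups have rational nilpotency class $3$. The purpose of this note is to prove their theorem by an elementary argument, using a different surface. Their theorem follows from the case $m=3$ of our main result.

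\begin{mainthm}\label{main}
For every integer $m\ge2$ there is an algebraic curve $C\subset\CC^2$ such that the smooth affine surface $Y=\CC^2\setminus C$ has torsion-free nilpotent fundamental group, and every finite index subgroup of $\pi_1(Y)$ has nilpotency class, and rational nilpotency class, exactly $m$. In particular, $\pi_1(Y)$ is not virtually $(m-1)$-step nilpotent.
\end{mainthm}

To obtain $Y$, we remove from the torus $(\CC^\times)^{m+1}$ the $2^m$ subtori
\[
x_0x_1^{\eps_1}\cdots x_m^{\eps_m}=1,\qquad \eps\in\{0,1\}^m,
\]
add an open part of the exceptional divisor of the blow-up of the identity, and cut by a general plane in a chart of this blow-up. Meridians of different subtori commute, and the added divisor kills a product of meridians, one for each subtorus. These two facts will give
\[
\pi_1(Y)\simeq\Big(\bigoplus_{S\subseteq\{1,\dots,m\}}\ZZ[t^{\pm1}]/(t-1)^{|S|}\Big)\rtimes\ZZ^{m+1},
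\]
from which the class can be read off.

Here is how the argument stands with respect to earlier work.
\begin{itemize}
\item The underlying mechanism is due to Polevoy and Rogov. They partially compactify the complement of four elliptic curves in an abelian surface so as to kill products of meridians, and they observe that this makes the group metabelian. The commutation argument in Proposition \ref{metabelian prop} is a version of theirs. We use none of the results of \cite{PR}.
\item The proof in \cite{PR} deforms the arrangement, establishes a homotopy exact sequence for the family, and compares the general and special fibres. It then invokes the theorem that metabelian quasi-projective groups are virtually nilpotent, analyses a module character by character, and checks affineness by intersection theory. None of these steps is needed here. In dimension at least $3$ the arrangement can have normal crossings in codimension $2$ from the start, and indexing it by a cube makes the module split into cyclic summands. Beyond basic topology, we quote only Zariski's theorem on plane sections.
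\item For $m=3$ our group is $\ZZ^{12}\rtimes\ZZ^4$, so we do not reach the minimal Hirsch length $8$ attained in \cite{PR}. On the other hand, the group of \cite{PR} is stated there to have torsion. Theorem \ref{main} answers the torsion-free form of the question, as posed in \cite[Section 1.3]{Shim26}, without passing to a finite cover.
\item It is reported in \cite{PR} that Shimoji has also found quasi-projective varieties with virtually nilpotent fundamental groups of rational class $3$ and higher. We have not seen his examples, and we claim no priority for the existence of classes greater than $3$.
\item Lemma \ref{meridian lemma} is a simple case of the presentations of Randell \cite{Ran} and Salvetti \cite{Sal} for complexified real arrangements. We prove it directly, since our arrangement is infinite. Lifting a toric arrangement to a periodic hyperplane arrangement is a standard device, see \cite{MS, dAD}.
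\end{itemize}

Section \ref{prelim sec} contains a criterion for nilpotency (subsection \ref{group prep}), the lemma on meridians (subsection \ref{arr prep}) and two classical facts (subsection \ref{classical prep}).

The proof occupies section \ref{main sec}. We define $Y$ in subsection \ref{construction subsec}, find the meridian of the added divisor in subsection \ref{local subsec}, compute $\pi_1(Y)$ in subsection \ref{metabelian subsec} and determine its class in subsection \ref{last subsec}.

\section{Technical preliminaries}\label{prelim sec}

\subsection{Preliminaries from group theory}\label{group prep}

We index the lower central series by $\gamma_0\Gamma=\Gamma$ and $\gamma_k\Gamma=[\Gamma,\gamma_{k-1}\Gamma]$. The \emph{class} of a finitely generated nilpotent group $\Gamma$ is the least $k$ for which $\gamma_k\Gamma$ is trivial, and its \emph{rational class} is the least $k$ for which $\gamma_k\Gamma$ is finite. The two agree when $\Gamma$ is torsion-free.

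\begin{lemma}\label{class lemma}
Let $\Gamma=M\rtimes L$, where $M$ and $L$ are free abelian of finite rank, and let $m\ge 2$. Suppose that some $\tau\in L$ satisfies, in the notation of $\ZZ[L]$-modules,
\[
(\tau-1)^{m}M=0,\qquad (\tau-1)^{m-1}M\ne0,\qquad (\lambda-1)M\subseteq(\tau-1)M\ \text{ for all }\lambda\in L.
\]
Then $\Gamma$ is torsion-free, and each of its finite index subgroups is nilpotent of class $m$.
\end{lemma}

\begin{proof}
An extension of torsion-free groups is torsion-free. Put $M_k=(\tau-1)^kM$. As $L$ is abelian, $(\lambda-1)M_k\subseteq M_{k+1}$ for all $\lambda$, that is, $[\Gamma,M_k]\subseteq M_{k+1}$. The group $\Gamma/M_1=(M/M_1)\times L$ is abelian. Hence $\gamma_k\Gamma\subseteq M_k$ for $k\ge1$, and $\gamma_m\Gamma$ is trivial.

Choose $v\in M$ with $(\tau-1)^{m-1}v\neq0$. A finite index subgroup $\Gamma'$ contains $\tau^d$ and $dv$ for some $d\ge1$. Since $\tau^d-1\equiv d(\tau-1)$ modulo $(\tau-1)^2$, the group $\gamma_{m-1}\Gamma'$ contains the iterated commutator
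\[
(\tau^d-1)^{m-1}dv=d^{\,m}(\tau-1)^{m-1}v\neq0.\qedhere
\]
\end{proof}

\subsection{A lemma on meridians}\label{arr prep}

Let $\cA$ be a locally finite set of affine hyperplanes in $\RR^n$. Fix a real affine equation $\ell_H=0$ for each $H\in\cA$ and put
\[
W=\{z\in\CC^n \mid \ell_H(z)\ne0\text{ for all }H\},\qquad
\Omega=\{z\in\CC^n \mid \Im\ell_H(z)>0\text{ for all }H\}.
\]
We make two assumptions:
\begin{enumerate}
\item[(a)] $\Omega$ is non-empty;
\item[(b)] the intersection of any three distinct hyperplanes of $\cA$ is empty or has codimension~$3$.
\end{enumerate}
The set $\Omega\subseteq W$ is convex, so it can serve as a base point: every path in $W$ with both ends in $\Omega$ defines an element of $\pi_1(W,\Omega)$. The \emph{winding number about $H$} of a loop in $W$ is the winding number of its image under $\ell_H$ about $0$. Note that $\Omega$ is invariant under real translations, and that $\ell_H(z)=0$ implies $\Re z\in H$.

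Call an open ball $V\subset\RR^n$ \emph{small} if it meets $r\le2$ hyperplanes of $\cA$ and these pass through its centre. For such a ball let
\[
W_V=\{z\in W\mid \Re z\in V\}.
\]
This is the convex set $V+i\RR^n$ with $r$ transversal complex hyperplanes through the centre of $V$ removed. By radial scaling it is homotopy equivalent to $(\CC^\times)^r\times\CC^{n-r}$. The set $\Omega\cap W_V$ is convex and non-empty, and the winding numbers about the $r$ hyperplanes give an isomorphism
\begin{equation}\label{local group}
\pi_1(W_V,\Omega\cap W_V)\simeq\ZZ^r.
\end{equation}
All the other winding numbers vanish on $W_V$. If $H$ passes through the centre of $V$, we may therefore define $g_{H,V}\in\pi_1(W,\Omega)$ as the class of any loop in $W_V$, based in $\Omega$, whose winding number is $1$ about $H$ and $0$ about all the other hyperplanes.

\begin{lemma}\label{meridian lemma}
Under the assumptions \textup{(a)} and \textup{(b)}:
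\begin{enumerate}
\item\label{indep} the element $g_H:=g_{H,V}$ does not depend on $V$;
\item\label{commute} $g_H$ and $g_{H'}$ commute if $H\cap H'\neq\varnothing$;
\item\label{generate} the elements $g_H$ generate $\pi_1(W,\Omega)$ and give a basis of its abelianisation.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{indep}) The possible centres of $V$ form the set $H^\circ$ of points of $H$ that lie on at most one other hyperplane. If $V'\subseteq V$ are small balls centred on $H$, then $g_{H,V'}=g_{H,V}$ by definition. So $g_{H,V}$ depends only on the centre of $V$, and is a locally constant function on $H^\circ$. By (b), $H\setminus H^\circ$ is a locally finite union of affine subspaces of codimension $2$ in $H$. Hence $H^\circ$ is connected.

(\ref{commute}) Let $H\ne H'$. By (b), a general point of $H\cap H'$ lies on no third hyperplane, so it is the centre of a small ball. Both elements then come from the abelian group (\ref{local group}).

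(\ref{generate}) Take a loop in $W$ based at a point of $\Omega$ whose real part lies on no hyperplane. Since $W$ is open, we can perturb the loop so that its real part is polygonal, misses the codimension $2$ subspaces $H\cap H'$, and meets the hyperplanes only finitely many times. The real part is then covered by small balls. Cut the loop into arcs, each contained in some $W_V$, at points $z$ whose real parts lie on no hyperplane. For each cut point $z$, the affine space $z+i\RR^n$ lies in $W$ and meets $\Omega$. Join $z$ to $\Omega$ by a segment in this space. The real part is constant along these segments, so the loop becomes a product of paths, each lying in some $W_V$ and having both ends in $\Omega$. By (\ref{local group}), each of them is a word in the $g_H$.

Finally, the winding numbers show that the $g_H$ are linearly independent in the abelianisation.
\end{proof}

\subsection{Adding a divisor and cutting by a plane}\label{classical prep}

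The first fact is a standard consequence of van Kampen's theorem, applied to a tubular neighbourhood.

\begin{prop}\label{divisor prop}
Let $X$ be a connected complex manifold and $D\subset X$ a closed connected smooth complex hypersurface. Then $\pi_1(X)$ is the quotient of $\pi_1(X\setminus D)$ by the normal closure of a meridian of $D$, i.e.\ of the boundary of a small disc transversal to $D$.
\end{prop}

The second is Zariski's theorem. Complete proofs are in \cite{Che} and \cite{HL}.

\begin{thrm}\label{zariski}
Let $\Sigma\subset\CP^n$, $n\ge3$, be an algebraic hypersurface, possibly singular or reducible. For a general plane $P\subset\CP^n$, the map $\pi_1(P\setminus\Sigma)\to\pi_1(\CP^n\setminus\Sigma)$ is an isomorphism.
\end{thrm}

Including the hyperplane at infinity in $\Sigma$, we get the same statement for a hypersurface in $\CC^n$ and a general affine plane.

\section{The construction}\label{main sec}

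\subsection{The surface}\label{construction subsec}

Fix $m\ge2$ and let $Q=\{0,1\}^m$. For $\eps\in Q$ put $\chi_\eps=x_0x_1^{\eps_1}\cdots x_m^{\eps_m}$, and let
\[
U=\{x\in(\CC^\times)^{m+1}\mid \chi_\eps(x)\ne1\text{ for all }\eps\in Q\}.
\]
Consider the following chart of the blow-up of the point $(1,\dots,1)$:
\begin{equation}\label{chart}
x_0=1+s,\qquad x_j=1+sy_j\quad(1\le j\le m).
\end{equation}
In these coordinates $\chi_\eps-1=s\,f_\eps(s,y)$, where $f_\eps$ is a polynomial with $f_\eps(0,y)=1+\sum_j\eps_jy_j$. Define
\[
X=\Big\{(s,y)\in\CC^{m+1}\ \Big|\ (1+s)\prod_{j=1}^m(1+sy_j)\prod_{\eps\in Q}f_\eps(s,y)\neq0\Big\}.
\]
Our surface is
\[
Y:=X\cap P,
\]
where $P\subset\CC^{m+1}$ is a general affine plane. It is the complement of a curve in $P\simeq\CC^2$, so it is smooth, connected and affine.

\begin{prop}\label{quotient prop}
Let $\mu$ be a small positive loop around $x_0=1$ on the curve $\{x_1=\dots=x_m=1\}\subset U$. Then $\pi_1(Y)\simeq\pi_1(U)/\langle\langle\mu\rangle\rangle$.
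\end{prop}

\begin{proof}
By Theorem \ref{zariski}, $\pi_1(Y)\simeq\pi_1(X)$. The divisor $D=X\cap\{s=0\}$ is a Zariski open subset of $\CC^m$ containing the origin, so it is smooth and connected. The formulas (\ref{chart}) identify $\{s\ne0\}$ with $\{x_0\neq1\}$. The latter set contains $U$, because $\chi_{(0,\dots,0)}=x_0$, and $X\setminus D$ corresponds exactly to $U$. Under this identification $\mu$ is a small loop around $s=0$ on the line $\{y=0\}$, which is a meridian of $D$. Now apply Proposition \ref{divisor prop}.
\end{proof}

\subsection{Local topology}\label{local subsec}

Let $L=\ZZ^{m+1}$, with standard basis $e_0,\dots,e_m$. The substitution $x_j=\exp(2\pi iz_j)$ defines a Galois covering $W\to U$ with group $L$. Here $W\subset\CC^{m+1}$ is the complement of the complexifications of the real hyperplanes
\[
H_{\eps,k}=\{\ell_\eps-k=0\},\qquad \ell_\eps(z)=z_0+\eps_1z_1+\dots+\eps_mz_m,\qquad \eps\in Q,\ k\in\ZZ.
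\]
This locally finite arrangement satisfies the assumptions of subsection \ref{arr prep}. For (a), note that $ie_0\in\Omega$. For (b), two distinct hyperplanes with the same $\eps$ are disjoint, while any three distinct forms $\ell_\eps$ are linearly independent, because no three vertices of a cube are collinear.

Let $N=\pi_1(W,\Omega)$ and let $g_{\eps,k}\in N$ be the generator attached to $H_{\eps,k}$ by Lemma \ref{meridian lemma}. The convex set $\Omega$ is $L$-invariant, so $\Omega/L\subset U$ has fundamental group $L$. This splits the exact sequence of the covering, with $L$ acting on $N$ by translation of loops:
\begin{equation}\label{action}
\pi_1(U)=N\rtimes L,\qquad \lambda\cdot g_{\eps,k}=g_{\eps,\,k+\ell_\eps(\lambda)}\quad(\lambda\in L).
\end{equation}

\begin{prop}\label{mu prop}
The loop $\mu$ is conjugate in $\pi_1(U)$ to $\rho=\prod_{\eps\in Q}g_{\eps,0}$, for a suitable order of the factors.
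\end{prop}

\begin{proof}
The line $\CC e_0$ meets the removed hyperplanes in $\ZZ e_0$. So $\mu$ is freely homotopic to the image in $U$ of the circle $\{\zeta e_0 : |\zeta|=1/2\}$. Choose $p\in\RR^{m+1}$ such that the numbers $\ell_\eps(p)$ are pairwise distinct and lie in $(-1/2,1/2)$. For $0\le r\le1$ and $|\zeta|=1/2$, the number $\ell_\eps(rp+\zeta e_0)=r\ell_\eps(p)+\zeta$ is not an integer. Hence the circle can be moved inside $W$ to the boundary of the disc
\[
\Delta=\{p+\zeta e_0 : |\zeta|\le1/2\}.
\]
This disc meets the removed hyperplanes exactly in the $2^m$ real points $p_\eps=p-\ell_\eps(p)e_0$, and $p_\eps$ lies only on $H_{\eps,0}$. Based at $\zeta=i/2$, the loop $\partial\Delta$ is a product of $2^m$ loops, one for each $\eps$, which go straight towards $p_\eps$, run once around it along a small circle, and return. The straight parts lie in the half-disc $\Im\zeta>0$, which is contained in $\Omega$. So the loop around $p_\eps$ represents $g_{\eps,0}$.
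\end{proof}

\subsection{\texorpdfstring{$\pi_1(Y)$}{The fundamental group} is metabelian}\label{metabelian subsec}

Let $R=\ZZ[t^{\pm1}]$ and let $A$ be the $R$-algebra of all functions $Q\to R$. For $\lambda\in L$ define $u_\lambda\in A$ by $u_\lambda(\eps)=t^{\ell_\eps(\lambda)}$. Since $u_\lambda u_{\lambda'}=u_{\lambda+\lambda'}$, the $\ZZ$-span $B$ of these functions is a subring of $A$. Let
\[
M=A/B
\]
be the quotient of additive groups, on which $\lambda\in L$ acts as multiplication by $u_\lambda$.

\begin{prop}\label{metabelian prop}
There is an isomorphism $\pi_1(Y)\simeq M\rtimes L$.
\end{prop}

\begin{proof}
By Propositions \ref{quotient prop} and \ref{mu prop} and by (\ref{action}), we have $\pi_1(Y)\simeq(N/K)\rtimes L$, where $K$ is the normal closure in $N$ of the elements $\lambda\cdot\rho$, $\lambda\in L$.

We claim that $N/K$ is abelian. For $\eps\ne\eta$ the hyperplanes $H_{\eps,l}$ and $H_{\eta,k}$ are not parallel, so $g_{\eps,l}$ and $g_{\eta,k}$ commute for all $k,l$, by Lemma \ref{meridian lemma}(\ref{commute}). In $N/K$ the relation
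\[
(ke_0)\cdot\rho=\prod_{\eta\in Q}g_{\eta,k}=1
\]
expresses $g_{\eps,k}$ as a word in the $g_{\eta,k}$ with $\eta\neq\eps$. Therefore $g_{\eps,l}$ commutes there with $g_{\eps,k}$ as well, and the claim follows.

Thus $N/K$ is the quotient of $N^{\ab}$ by the span of the classes of the $\lambda\cdot\rho$. By Lemma \ref{meridian lemma}(\ref{generate}), we can identify $N^{\ab}$ with $A$ by sending $g_{\eps,k}$ to the function equal to $t^k$ at $\eps$ and to $0$ elsewhere. By (\ref{action}), $\lambda$ then acts as multiplication by $u_\lambda$. The class of $\rho$ is the constant function $1$, so the class of $\lambda\cdot\rho$ is $u_\lambda$. Hence $N/K\simeq A/B$ as $L$-modules.
\end{proof}

\subsection{\texorpdfstring{$\pi_1(Y)$ is $m$-step}{The fundamental group is m-step} nilpotent}\label{last subsec}

It remains to compute $M$.

\begin{prop}\label{module prop}
The subring $B$ is an $R$-submodule of $A$, and as an $R$-module
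\[
M\simeq\bigoplus_{S\subseteq\{1,\dots,m\}}R/(t-1)^{|S|}.
\]
\end{prop}

\begin{proof}
Regard the coordinates $\eps_j$ as functions on $Q$. The functions $\{0,1\}\to R$ have a basis consisting of $1$ and the coordinate. Taking the $m$-th tensor power, we see that the monomials $\eps_S=\prod_{j\in S}\eps_j$ form an $R$-basis of $A$. The ring $B$ is generated by
\[
u_{\pm e_0}=t^{\pm1},\qquad u_{e_j}=1+(t-1)\eps_j,\qquad u_{-e_j}=1-t^{-1}(t-1)\eps_j\qquad(1\le j\le m).
\]
So it is the $R$-subalgebra generated by the elements $(t-1)\eps_j$. Since $\eps_j^2=\eps_j$, this subalgebra is $\bigoplus_S R\,(t-1)^{|S|}\eps_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{metabelian prop}, it suffices to check the hypotheses of Lemma \ref{class lemma} for $M\rtimes L$ and $\tau=e_0$, which acts on $M$ as multiplication by $t$. The group $R/(t-1)^k\simeq\ZZ[t]/(t-1)^k$ is free abelian of rank $k$. So Proposition \ref{module prop} shows that $M$ is free abelian of rank $m2^{m-1}$ and that $(t-1)^mM=0$. The summand with $S=\{1,\dots,m\}$ shows that $(t-1)^{m-1}M\ne0$. Finally, every value $t^{\ell_\eps(\lambda)}-1$ of the function $u_\lambda-1$ is divisible by $t-1$, so $(u_\lambda-1)M\subseteq(t-1)M$ for all $\lambda\in L$.
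\end{proof}

\end{document}
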